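\documentclass[leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ss}{\mathfrak S}
\renewcommand{\L}{\mathbf L}
\newcommand{\defn}[1]{\textsl{#1}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Middle orders: a short proof of the classification]{Middle orders: a short proof \linebreak of the classification by binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A middle order is a distributive lattice on permutations lying between the weak order and the Bruhat order. Schwob (2026) attached a middle order to each binary tree and proved, with the help of a SAT solver, that there are no others. We give a short proof of this theorem which needs no computation. We show that the root of the tree can be read from the first letters of permutations, and also from their last letters. Comparing two cycles shows that both readings agree, and this forces the lattice to split as a product.
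\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The symmetric group $\Ss_n$ carries two classical partial orders graded by the number of inversions, the weak order and the finer Bruhat order~\cite{BjBr05}. For $n\ge 3$, the first is a lattice which is not distributive, and the second is not a lattice. There are nevertheless interesting lattices between them. Armstrong's sorting orders~\cite{Arm09} form a large family of join-distributive examples. Comparing inversion sequences entry by entry gives a distributive one, which Bouvel, Ferrari, and Tenner~\cite{BFT25} studied and named the middle order; they also trace its earlier appearances, among them a paper of Denoncourt~\cite{Den11}.

Schwob~\cite{Sch26} extended this name to every distributive lattice between the weak and Bruhat orders. The main result of that paper~\cite[Theorem 4.13]{Sch26} is that the middle orders on $\Ss_n$ are exactly certain orders $\le_T$, one for each binary tree $T$ with $n$ leaves. Its proof sorts the covers of the Bruhat order into classes indexed by four integers, and shows that a middle order contains each class entirely or not at all. This step relies on a SAT computation in $\Ss_5$. Several families of relations between classes are then derived, and their solutions are encoded as Gelfand-Tsetlin patterns and counted. We know of no other proof.

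Here we prove the same theorem by reading the tree directly from the lattice. There are three steps. First, every middle order has a prime filter of the form $\{w:w_1>k\}$, and by symmetry one of the form $\{w:w_n\le k'\}$. Second, $k=k'$, because otherwise the meet of the two cycles $n\,1\,2\cdots n{-}1$ and $2\,3\cdots n\,1$ would be too large. Third, this equality splits the lattice into a middle order on the letters at most $k$, a middle order on the other letters, and the lattice of their shuffles. Apart from Birkhoff's representation theorem and the usual descriptions of the two orders, the argument is self-contained. It uses no list of Bruhat covers, no check of small cases, and no counting of solutions.

The orders $\le_T$ and their description by shuffles are due to Schwob. Dividing a lattice into a principal filter and a principal ideal, as we do in the first step, is an idea going back to Whitman~\cite{Whi43}. It was applied to the Bruhat order by Lascoux and Sch\"utzenberger~\cite{LaSc96} and by Reading~\cite{Rea02}.

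Section~\ref{sec:notations} collects what we need about prime filters and permutations. Section~\ref{sec:construction} recalls the orders $\le_T$ and checks that they are middle orders. The classification is proved in Section~\ref{sec:all}, and Section~\ref{sec:perspectives} comments on other Coxeter groups.

\section{Notations and preliminaries}
\label{sec:notations}

\subsection{Distributive lattices}

Let $(\L,\preceq)$ be a finite distributive lattice. A \defn{prime filter} is a nonempty proper subset $U\subset\L$ whose indicator function is a lattice homomorphism to the chain $0<1$. Thus $U$ is an upper set with a least element $z$, and its complement is a lower set with a greatest element $m$. The element $z$ has only one lower cover, since two of them would lie outside $U$ and have join $z$. Dually, $m$ has only one upper cover.

Write $I(x)$ for the set of prime filters containing $x$. It is empty when $x$ is the least element of $\L$, and
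\[
I(x\wedge y)=I(x)\cap I(y),\qquad I(x\vee y)=I(x)\cup I(y).
\]
The prime filters are the principal filters generated by join-irreducible elements, so Birkhoff's representation theorem (see~\cite{Birk37} or~\cite[Section 3.4]{Sta12}) gives the following two facts:
\begin{itemize}
\item $x\preceq y$ if and only if $I(x)\subseteq I(y)$;
\item if $y$ covers $x$, then exactly one prime filter contains $y$ and not $x$.
\end{itemize}
We say that this prime filter \defn{separates} the cover, and call it the \defn{label} of the cover. Labels can be compared inside any interval.

\begin{lem}
\label{lem:interval}
Let $F$ be an interval of $\L$.
\begin{enumerate}
\item[(a)] If $U$ is a prime filter of $\L$, then $U\cap F$ is empty, equal to $F$, or a prime filter of $F$.
\item[(b)] All covers of $F$ separated by a given prime filter $V$ of $F$ have the same label in $\L$.
\end{enumerate}
\end{lem}

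\begin{proof}
Part (a) holds because $F$ is a sublattice. For (b), let $U$ be the label in $\L$ of one of these covers. Both $U\cap F$ and $V$ are prime filters of the distributive lattice $F$ separating that cover, so $U\cap F=V$. Hence $U$ separates the other covers too.
\end{proof}

\subsection{Permutations and middle orders}

For a finite set $X$ of integers, $\Ss_X$ is the set of words containing each letter of $X$ once. When convenient we relabel $X$ increasingly as $\{1,\dots,n\}$ and write $\Ss_n$. An \defn{inversion} of $w=w_1\cdots w_n$ is a pair of letters $a<b$ such that $b$ precedes $a$, and $\ell(w)$ is the number of inversions.

The \defn{Bruhat order} $\le$ is generated by the \defn{steps}
\[
\cdots a\cdots b\cdots\ \longrightarrow\ \cdots b\cdots a\cdots\qquad(a<b),
\]
each of which increases $\ell$. A step in which $a$ and $b$ are adjacent is a \defn{weak edge}, and increases $\ell$ by one. Weak edges generate the (right) \defn{weak order} $\le_R$, which is also the inclusion order on sets of inversions; see~\cite[Chapters 2 and 3]{BjBr05}. Looking at a single step, we see that when going up in the Bruhat order,
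\begin{equation}
\label{eq:mono}
\begin{gathered}
\text{the first letter never decreases, the last letter never increases,}\\
\text{the letter $1$ never moves left, and the letter $n$ never moves right.}
\end{gathered}
\end{equation}

A \defn{middle order} is a distributive lattice $(\Ss_X,\preceq)$ such that
\[
v\le_R w\implies v\preceq w\implies v\le w.
\]
Its least element is the increasing word $e$. As $\ell$ is strictly increasing for $\preceq$, every weak edge is a cover of $\preceq$. Following weak edges from $e$ to $w$ therefore gives
\begin{equation}
\label{eq:rank}
|I(w)|=\ell(w).
\end{equation}
Reading a word $w$ backwards gives its mirror image $\overline w$, and this operation reverses both $\le_R$ and $\le$. So every middle order $\preceq$ has a \defn{mirror} middle order, in which $v$ is below $w$ when $\overline w\preceq\overline v$.

Our inductions use the faces of the permutahedron in which a single block of letters is permuted. Given a nonempty $C\subseteq X$ and two words $u,v$ such that $uv\in\Ss_{X\setminus C}$, we call $u\,\Ss_C\,v:=\{uxv:x\in\Ss_C\}$ a \defn{face}.

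\begin{lem}
\label{lem:face}
In a middle order, each face $u\,\Ss_C\,v$ is an interval, and the order it induces on $\Ss_C$ is a middle order.
\end{lem}

\begin{proof}
A step increases a word lexicographically, and decreases its mirror image. Hence a sequence of steps between two words of the face preserves the prefix $u$ and the suffix $v$, and is just a sequence of steps in $\Ss_C$. In particular the face is convex for $\preceq$. It has a least and a greatest element for $\le_R$, so it is an interval of $\preceq$, and thus a distributive lattice.
\end{proof}

\section{Construction of the orders $\le_T$}
\label{sec:construction}

A \defn{cut} of $X$ is a partition into two nonempty sets, the \defn{low} letters $X^-$ and the \defn{high} letters $X^+$, with $\max X^-<\min X^+$. We denote it by the integer $k=\max X^-$. Given a cut, let $w^-$ and $w^+$ be the subwords of low and high letters of $w$, and record how they are shuffled by
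\[
D(w):=\{(r,s):\text{the $s$-th letter of $w^+$ precedes the $r$-th letter of $w^-$ in $w$}\}.
\]
For instance, $k=2$ and $w=41532$ give $w^-=12$, $w^+=453$ and $D(w)=\{(1,1),(2,1),(2,2),(2,3)\}$.

Call \defn{diagram} a subset of the rectangle $\{1,\dots,|X^-|\}\times\{1,\dots,|X^+|\}$ which is stable under increasing $r$ and decreasing $s$. Diagrams form a distributive lattice under union and intersection. By the usual correspondence between shuffles, lattice paths and Young diagrams, $w\mapsto(w^-,w^+,D(w))$ is a bijection from $\Ss_X$ to $\Ss_{X^-}\times\Ss_{X^+}\times\{\text{diagrams}\}$.

A weak edge is \defn{mixed} if it exchanges a low letter with a high letter. Its \defn{type} is $(r,s)$ if the exchanged pair is preceded by $r-1$ low letters and $s-1$ high letters. Such an edge fixes $w^-$ and $w^+$ and adds the cell $(r,s)$ to $D(w)$, and every addition of a cell to a diagram arises in this way. Consequently:
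\begin{equation}
\label{eq:walk}
\begin{gathered}
\text{if $v^\pm=w^\pm$ and $D(v)\subseteq D(w)$, then a chain of mixed edges leads}\\
\text{from $v$ to $w$, with one edge of each type in $D(w)\setminus D(v)$.}
\end{gathered}
\end{equation}

A \defn{binary tree} $T$ on $X$ is a single leaf if $|X|=1$. Otherwise it consists of a cut, its \defn{root}, and of binary trees $T^-$ on $X^-$ and $T^+$ on $X^+$. These are the plane binary trees with $n=|X|$ leaves, counted by the Catalan number $C_{n-1}$.

\begin{defi}[Schwob]
\label{def:tree}
If $T$ is a leaf, $\le_T$ is the order on a single word. Otherwise, using the cut at the root of $T$, we set
\[
v\le_T w\iff v^-\le_{T^-}w^-,\quad v^+\le_{T^+}w^+\quad\text{and}\quad D(v)\subseteq D(w).
\]
\end{defi}

\begin{rmk}
Unfolding the recursion gives one diagram for each internal node of $T$. Up to a shift of indices, their disjoint union is the lower set $I_T(w)$ of~\cite[Definition 3.3]{Sch26}. So $\le_T$ is the order defined in~\cite[Theorem 3.6]{Sch26}.
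\end{rmk}

The next statement is the easy half of the classification, also found in~\cite[Section 3]{Sch26}.

\begin{prop}
\label{pr:tree}
For every binary tree $T$, the order $\le_T$ is a middle order.
\end{prop}

\begin{proof}
By induction, $\le_T$ is a product of three distributive lattices. A weak edge either is mixed, or induces a weak edge on one of $w^-,w^+$ while fixing the other and $D(w)$. In both cases it goes up in $\le_T$. Finally, let $v\le_Tw$. By induction, some steps lead from $v^-$ to $w^-$ and from $v^+$ to $w^+$. Carried out in the whole word $v$, these are still steps, and they do not change the diagram. We then reach $w$ by~\eqref{eq:walk}, so $v\le w$.
\end{proof}

\section{All middle orders come from binary trees}
\label{sec:all}

In this section $\preceq$ is a middle order on $\Ss_n$, with $n\ge2$.

\subsection{Left and right cuts}

We look for the root of the tree at the two ends of the words.

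\begin{defi}
A cut is a \defn{left cut} of $\preceq$ if the words beginning with a high letter form a prime filter. It is a \defn{right cut} if the words ending with a low letter form a prime filter.
\end{defi}

Passing to the mirror order exchanges left and right cuts. Moreover, if $C$ contains both low and high letters, then Lemma~\ref{lem:interval}(a) shows that
\begin{equation}
\label{eq:inherit}
\begin{gathered}
\text{a left cut induces a left cut of each face $\Ss_C\,v$,}\\
\text{a right cut induces a right cut of each face $u\,\Ss_C$.}
\end{gathered}
\end{equation}

\begin{prop}
\label{pr:exist}
Every middle order has a left cut and a right cut.
\end{prop}

\begin{proof}
By mirror symmetry it suffices to find a left cut. Let
\[
\alpha=n\ 1\ 2\cdots n{-}1,\qquad \beta=1\ n\ n{-}1\cdots2.
\]
In the weak order, $\alpha$ is the least word beginning with $n$, and $\beta$ is the greatest word beginning with $1$. By~\eqref{eq:mono} we have $\alpha\not\preceq\beta$, so some prime filter $U$ contains $\alpha$ and not $\beta$. It contains every word beginning with $n$ and no word beginning with $1$. Let $z$ be the least element of $U$, and $m$ the greatest element of its complement.

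Since $z\le\alpha$, the letter $1$ is in one of the first two positions of $z$, by~\eqref{eq:mono}. It is not in the first, so $z_2=1$. Each descent of $z$ gives a lower cover, so this descent is the only one. In the same way, $m\ge\beta$ forces $m_2=n$, and $m$ has no other ascent. Thus
\[
z=z_1\,(\text{increasing word}),\qquad m=m_1\,(\text{decreasing word}).
\]
The inversions of $z$ are the pairs $a<z_1$, and the non-inversions of $m$ are the pairs $m_1<b$. If $z_1\le m_1$, no pair is of both kinds, so $z\le_Rm$ and $m\in U$, which is false. Hence $z_1>m_1$.

By~\eqref{eq:mono}, every $w\in U$ has $w_1\ge z_1>m_1$, and every $w\notin U$ has $w_1\le m_1$. So $U=\{w:w_1>m_1\}$, and $m_1$ is a left cut.
\end{proof}

To compare left and right cuts we use the atoms of the lattice. Let $s_k$ be the word whose only inversion is the pair $k<k+1$.

\begin{lem}
\label{lem:atom}
If $k$ is a left cut and $w_1>k$, or if $k$ is a right cut and $w_n\le k$, then $s_k\preceq w$.
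\end{lem}

\begin{proof}
Let $z$ be the least element of the prime filter in question. By~\eqref{eq:mono}, $z$ begins with $k+1$ in the first case and ends with $k$ in the second. Either way $k+1$ precedes $k$ in $z$, so $s_k\le_Rz\preceq w$.
\end{proof}

\begin{prop}
\label{pr:equal}
A middle order has exactly one left cut and exactly one right cut, and they are equal.
\end{prop}

\begin{proof}
By Proposition~\ref{pr:exist}, it is enough to show that any left cut $k$ is equal to any right cut $k'$. We use induction on $n$. Suppose that $k\ne k'$. Passing to the mirror order if necessary, we may assume that $1\le k<k'\le n-1$. Consider the two cycles
\[
\alpha=n\ 1\ 2\cdots n{-}1,\qquad\gamma=2\ 3\cdots n\ 1.
\]
Lemma~\ref{lem:atom} gives $s_k\preceq\alpha$ and $s_{k'}\preceq\gamma$.

As $k<n-1$, it follows from~\eqref{eq:inherit} that $k$ is a left cut of the face of words ending with $n$. By induction it is also a right cut of this face. Likewise, as $k'>1$, the cut $k'$ is a right cut of the face of words beginning with $1$, and so a left cut of it. Applying Lemma~\ref{lem:atom} in these two faces, we get
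\[
s_k\ \preceq\ 2\ 3\cdots n{-}1\ 1\ n\ \le_R\ \gamma,
\qquad
s_{k'}\ \preceq\ 1\ n\ 2\cdots n{-}1\ \le_R\ \alpha.
\]

Both $s_k$ and $s_{k'}$ are therefore below $\alpha\wedge\gamma$, so $\ell(\alpha\wedge\gamma)\ge2$. On the other hand, $\alpha\vee\gamma$ begins with $n$ and ends with $1$ by~\eqref{eq:mono}, so $\ell(\alpha\vee\gamma)\ge2n-3$. This is impossible, since~\eqref{eq:rank} gives
\[
\ell(\alpha\wedge\gamma)+\ell(\alpha\vee\gamma)=\ell(\alpha)+\ell(\gamma)=2n-2.\qedhere
\]
\end{proof}

\subsection{Splitting along the cut}

From now on, low letters, high letters and mixed edges refer to the cut of $\preceq$ given by Proposition~\ref{pr:equal}.

\begin{lem}
\label{lem:type}
Mixed edges of the same type have the same label.
\end{lem}

\begin{proof}
Write $u(ab)v$ for the mixed edge from $uabv$ to $ubav$, where $a$ is low and $b$ is high. Let $C$ be the set of letters not in $u$. By~\eqref{eq:inherit}, our cut induces a right cut of the face $u\,\Ss_C$, which is also a left cut of this face by Proposition~\ref{pr:equal}. So the words in which $u$ is followed by a high letter form a prime filter of the face. This filter separates every mixed edge $u(a'b')v'$. By Lemma~\ref{lem:interval}(b), \emph{mixed edges with the same $u$ have the same label}. By mirror symmetry, \emph{so do mixed edges with the same $v$}.

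Reordering $u$ does not change $v$, so the label depends only on the set $A$ of letters of $u$. Now let $c\in A$ and $a\notin A$ be low letters. Choose a mixed edge $u(ab)v$ with this set $A$ and this letter $a$, and interchange $a$ and $c$ in it. We obtain a mixed edge with the same $v$, so the sets $A$ and $(A\setminus\{c\})\cup\{a\}$ give the same label. High letters can be replaced in the same way. Hence the label depends only on the numbers of low and high letters in $A$, that is, on the type.
\end{proof}

Let $e^-$ and $e^+$ be the increasing words of low and high letters. By Lemma~\ref{lem:face}, the faces $\Ss_{X^-}\,e^+$ and $e^-\,\Ss_{X^+}$ define middle orders $\preceq^-$ on $\Ss_{X^-}$ and $\preceq^+$ on $\Ss_{X^+}$. These two orders determine $\preceq$.

\begin{prop}
\label{pr:split}
For all $v,w\in\Ss_n$, we have
\[
v\preceq w\iff v^-\preceq^-w^-,\quad v^+\preceq^+w^+\quad\text{and}\quad D(v)\subseteq D(w).
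\]
\end{prop}

\begin{proof}
Let $x\in\Ss_{X^-}$ and $y\in\Ss_{X^+}$. The two faces above are intervals with least element $e$, and have no other common element. So $xe^+\wedge e^-y=e$, and the sets $I(xe^+)$ and $I(e^-y)$ are disjoint. Both are contained in $I(xy)$, because $xe^+\le_Rxy$ and $e^-y\le_Rxy$. Comparing sizes with~\eqref{eq:rank}, we find
\[
I(xy)=I(xe^+)\sqcup I(e^-y).
\]

Let $\lambda(r,s)$ be the label of the mixed edges of type $(r,s)$. The diagram of $xy$ is empty and that of $yx$ is the whole rectangle, so by~\eqref{eq:walk} some chain from $xy$ to $yx$ has one edge of each type. The labels along this chain are distinct and do not belong to $I(xy)$. Hence $\lambda$ is injective, and its image is disjoint from $I(xy)$ for all $x$ and $y$.

Using~\eqref{eq:walk} again, this time from $w^-w^+$ to $w$, we obtain
\[
I(w)=I(w^-e^+)\ \sqcup\ I(e^-w^+)\ \sqcup\ \lambda(D(w)).
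\]
We have shown that the three terms lie in three pairwise disjoint sets which do not depend on $w$, namely $\bigcup_xI(xe^+)$, $\bigcup_yI(e^-y)$ and the image of $\lambda$. So $I(v)\subseteq I(w)$ if and only if the inclusion holds term by term, which is the claim.
\end{proof}

This is the recursion of Definition~\ref{def:tree}, and the classification follows.

\begin{thm}[Schwob]
For all $n\ge1$, the map $T\mapsto{\le_T}$ is a bijection from binary trees with $n$ leaves to distributive lattices between the weak and Bruhat orders on $\Ss_n$. In particular, there are exactly $C_{n-1}$ such lattices.
\end{thm}

\begin{proof}
The map is well defined by Proposition~\ref{pr:tree}. We use induction on $n$, the case $n=1$ being trivial. Let $\preceq$ be a middle order with cut $k$. By induction, $\preceq^-$ and $\preceq^+$ come from trees $T^-$ and $T^+$. By Proposition~\ref{pr:split}, $\preceq$ is equal to $\le_T$, where $T$ has root $k$ and subtrees $T^-$ and $T^+$. So the map is surjective.

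For any tree $T$, the root is a left cut of $\le_T$. Indeed, $w$ begins with a high letter exactly when $(1,1)\in D(w)$, and $D$ sends meets and joins of $\le_T$ to intersections and unions. By Proposition~\ref{pr:equal}, the order $\le_T$ thus determines the root of $T$. Its restrictions to the two faces are $\le_{T^-}$ and $\le_{T^+}$, which determine $T^-$ and $T^+$ by induction. So the map is injective.
\end{proof}

\section{Perspectives}
\label{sec:perspectives}

Schwob conjectures descriptions of the middle orders in types $B$ and $D$~\cite[Section 8]{Sch26}, and we prove nothing about them here. Labels and faces make sense in every finite Coxeter group, whereas Propositions~\ref{pr:exist} and~\ref{pr:equal} use the one-line notation of permutations. Finding analogues of these two propositions for signed permutations seems a natural way to approach the conjectures.

\end{document}
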